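\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Doubly exponential base changes for limit linear series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For every large even $g$ we construct nodal curves of genus $g$ such that, along every regular smoothing, a base change of order doubly exponential in $g$ is needed to define all the pencils of degree $g/2+1$ on the generic fiber. We also prove a doubly exponential upper bound, and show that the same growth occurs for some smoothings in every fixed rank.
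\end{abstract}

\section{Introduction}

The complete linear series of degree $d$ on a smooth curve $X$ are the fibers of its $d$-th Abel map. Those of rank at least $r$ are parameterized by the Brill--Noether scheme $W^r_d(X)$. Eisenbud and Harris \cite{EH} explained how they degenerate when $X$ specializes to a curve of compact type, and an extension of their theory to all nodal curves has been sought ever since.

Coelho, Esteves and Pacini \cite{CEP} suggested approaching the problem through degenerations of Abel maps, and gave numerical criteria for resolving the map of degree 2. Resolutions in all degrees were later described by Abreu, Andria and Pacini \cite{AAP}. These constructions start from a regular smoothing $\C/B$ of a nodal curve, where $B=\operatorname{Spec}K[[t]]$, and are governed by the dual graph.

In passing from Abel maps to their special fibers a new difficulty appears. A linear series on the geometric generic fiber of $\C/B$ may be defined only after $t$ is replaced by a root $t^{1/e}$. Such a base change inserts a chain of $e-1$ rational curves at each node, so a combinatorial theory of limit linear series must account for the $e$-fold subdivision of the dual graph. How large can $e$ be?

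Consider the basic case of pencils with Brill--Noether number zero: the genus $g$ is even and $d=g/2+1$. Let $X$ be the generic fiber of $\C/B$, and let $e(\C)$ be the least order of a base change after which all the isolated points of $W^1_d(X)$ are rational. If the dual graph is a generic chain of loops, then $e(\C)=1$, by \cite{CDPR} and \cite{CJP}. Christ and Ma \cite{CM} observed that a single isolated pencil requires an order no larger than the Catalan number, hence at most $2^g$. They also exhibited special smoothings in genus 4 that require order 2. Van Dobben de Bruyn, Smit and van der Wegen \cite{DSW} found graphs with pencils that appear only after a 2-fold subdivision; their main examples have negative Brill--Noether number.

Our main result, Theorem \ref{main}, says that for every large even $g$ there is a graph of genus $g$ such that \emph{every} regular smoothing of \emph{every} curve with rational components and that dual graph satisfies
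$$
\exp\big(2^{g/13}\big)\le e(\C)\le\exp\big(2^{g/2}\big).
$$
The upper bound holds for all regular smoothings in genus $g$. The graph has only $O(g^3)$ edges, yet it forces exponentially many distinct primes, each exponentially large, to divide $e(\C)$. So the ramification cannot be avoided by choosing the curve or its smoothing generically. Nor can it be avoided by the choice of a compactification of the scheme of pencils; see Corollary \ref{nonred}.

The proof has two parts. First, we take a metric graph of genus $h$, attach loops at $h$ points $u_j$, and consider the divisor classes $\xi$ of degree $h+1$ for which all the $\xi-2u_j$ are effective. Under a transversality assumption, we show that $\xi$ lifts to exactly $m$ pencils on every smoothing, where $m$ is the determinant of a system of cycles. Second, we show that such graphs can compute. A program built from the operations $x\mapsto x$ and $(x,y_1,y_2,\dots)\mapsto\min_i(2x-y_i+c_i)$ yields a graph. Its accepting runs yield classes $\xi$, and $m$ is the derivative of the function computed. We apply this to an alternating sum of iterates of the tent map, whose derivative takes exponentially many prime values.

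The idea of cutting out Brill--Noether loci by tropically transverse translates of the theta divisor is due to Cartwright, Jensen and Payne \cite{CJP}, who used it on chains of loops, where the multiplicity is 1. Our graphs were suggested by the tropical morphisms to trees of Draisma and Vargas \cite{DV}, in whose work determinants of edge-length matrices play a central role, and by the tricycles of \cite{DSW}. Our proofs use neither of the last two articles.

Two questions are not settled here. We do not find the best exponent in the above inequalities. More importantly, we do not decide Baker's conjecture \cite[Conj.~3.9(1)]{B}, which predicts that \emph{some} divisor of the expected degree and rank exists on a graph without subdivision; see Remark \ref{baker}.

The article is organized as follows. Section \ref{s2} collects what we need about specialization to the dual graph. Section \ref{s3} contains the lifting result, and Section \ref{s4} the passage from programs to graphs. In Section \ref{s5} we prove Theorem \ref{main} and treat higher rank. Section \ref{s6} gives examples in low genus.

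\section{Specialization}\label{s2}

\subsection{Smoothings and base changes}\label{smooth}

{\bf Throughout the article}, $K$ is an algebraically closed field of characteristic zero, and
$$
B:=\operatorname{Spec}K[[t]],\quad B_e:=\operatorname{Spec}K[[t^{1/e}]],\quad F:=K((t)),\quad F_e:=K((t^{1/e})).
$$
The $F_e$ are all the finite extensions of $F$. Let $\FF$ be the completion of their union. It is algebraically closed. We denote by $\val$ its valuation, with $\val(t)=1$, and by $R$ its valuation ring.

A \emph{regular smoothing} of a connected projective nodal curve $C$ over $K$ is a flat projective map $\C\to B$ with regular total space, special fiber $C$ and smooth generic fiber $X$. Since $X$ has $F$-points, each $F_e$-point of its Picard scheme comes from a line bundle defined over $F_e$.

If $C$ has even genus $g$ and $d:=g/2+1$, we let $e(\C)$ be the least common multiple of the degrees over $F$ of the isolated points of the scheme $W^1_d(X)$.

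Assume now that the components of $C$ are smooth and rational. Let $\Gamma$ be the dual graph of $C$, viewed as a metric graph with edges of length 1. Every connected metric graph with integer edge lengths and no loop of length 1 arises in this way, and every such $C$ has regular smoothings \cite[Thm.~B.2]{B}. A \emph{$1/e$-point} of $\Gamma$ is a point whose distance to the vertices lies in $\frac1e\ZZ$. We speak of \emph{integer points} if $e=1$, and of \emph{rational points} if $e$ is unspecified.

For a continuous piecewise linear function $f$ on $\Gamma$ with integer slopes, the coefficient of $\dv(f)$ at a point is the sum of the outgoing slopes. Divisors modulo the $\dv(f)$ form the group $\Pic(\Gamma)$. We let $W_d(\Gamma)$ be the set of effective classes of degree $d$, and $W^1_d(\Gamma)$ the set of classes $\xi$ of degree $d$ such that $\xi-v$ is effective for every $v\in\Gamma$.

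There is a specialization map $\tau\colon X(\FF)\to\Gamma$ with the following properties; see \cite[\S2]{B} and \cite{BR}.
\begin{enumerate}
\item[(a)] Its image is the set of rational points. It induces a Galois-invariant homomorphism $\tau\colon\Pic(X_\FF)\to\Pic(\Gamma)$.
\item[(b)] If $L$ is defined over $F_e$, then $\tau(L)$ contains a divisor supported on $1/e$-points. If $L$ extends to a line bundle on $\C\times_BB_e$, then $\tau(L)$ is the class of the multidegree of the extension on $C$, a divisor supported on integer points.
\end{enumerate}

\subsection{Nonseparating divisors}

Let $g$ be the genus of $\Gamma$. Each $\Pic^d(\Gamma)$ is a real torus with tangent space $H^1(\Gamma,\RR)$, and the lattice $H^1(\Gamma,\ZZ)$ gives it an integral affine structure \cite{MZ}. Moving a point of a divisor by $\epsilon$ along an oriented edge changes its class by $\epsilon$ times the cochain dual to that edge. We view each cycle $\gamma\in H_1(\Gamma,\ZZ)$ as a linear form on the tangent space.

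\begin{Def}
A divisor on $\Gamma$ is \emph{nonseparating} if it is a sum of distinct points of valence 2 whose complement is connected. If its degree is $g-1$, the complement contains a unique simple cycle up to orientation, called the \emph{cycle} of the divisor.
\end{Def}

The next lemma is standard.

\begin{Lem}\label{nonsep}
Let $E$ be a nonseparating divisor. Then the following statements hold:
\begin{enumerate}
\item $E$ is the only effective divisor in its class.
\item If $E$ is equivalent to a divisor supported on $1/e$-points, then $E$ is itself supported on $1/e$-points.
\item If $\deg E=g$, the positions of the points of $E$ are integral affine coordinates on $\Pic^g(\Gamma)$ near $[E]$.
\item If $\deg E=g-1$ and $\gamma$ is the cycle of $E$, then $W_{g-1}(\Gamma)$ coincides near $[E]$ with the hyperplane $[E]+\gamma^\perp$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose $E+\dv(f)\ge0$ with $f$ nonconstant, and let $Z$ be the locus where $f$ is maximal. Each boundary point of $Z$ belongs to $E$, and exactly one of its two directions leaves $Z$. Hence these points disconnect $\Gamma$, a contradiction. This proves Statement 1.

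Suppose $E-\dv(f)$ is supported on $1/e$-points. Cut $\Gamma$ into segments of length $1/e$. On the segments with no point of $E$ in their interior, $f$ is linear. These segments connect all the $1/e$-points, so we may assume that $f$ takes values in $\frac1e\ZZ$ at all of them. Any other segment has exactly one point of $E$ in its interior, say at distance $\epsilon$ from an end, and the slope of $f$ changes by 1 there. The values of $f$ at its ends then differ by $\pm\epsilon$ modulo $\frac1e\ZZ$, which is impossible. This proves Statement 2.

The edges containing the points of $E$ lie outside some spanning tree. So their dual cochains form a basis of the annihilator of $H_1(\Gamma-E,\ZZ)$ in $H^1(\Gamma,\ZZ)$. Statement 3 follows. So does Statement 4: by Statement 1 and the compactness of the symmetric product of $\Gamma$, an effective divisor whose class is close to $[E]$ is close to $E$.
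\end{proof}

\subsection{The theta divisor}

Let $T$ be the torus with character group $H_1(\Gamma,\ZZ)$, and write $\chi^\gamma$ for the character attached to $\gamma$. We use the analytic uniformization $T\to\Pic^0(X_\FF)$, about which we need two facts.

First, the map $\val\colon T(\FF)\to H^1(\Gamma,\RR)$ takes the kernel of the uniformization isomorphically onto the period lattice of $\Pic^0(\Gamma)$, and induces $\tau$; see \cite[Thm.~1.3 and \S4]{BR}. In particular, once a base point is chosen, each nonempty fiber of $\tau$ on $\Pic^d(X_\FF)$ is identified with $T(R)$.

Second, the pullback to $T$ of any translate of the theta divisor is the divisor of an everywhere convergent series $\sum_\gamma a_\gamma\chi^\gamma$, where $\val(a_\gamma)$ is a quadratic polynomial in $\gamma$ with positive definite leading part; see \cite{FRSS}.

\begin{Lem}\label{theta}
Let $L_0$ be a line bundle of degree $d$ on $X_\FF$, and $Z$ a divisor of degree $g-1-d$. Set $\xi:=\tau(L_0)$. Assume that $\xi+\tau(Z)$ contains a nonseparating divisor, with cycle $\gamma$. Then, on $\tau^{-1}(\xi)=T(R)$, the divisor
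$$
\Theta_Z:=\{L\in\Pic^d(X_\FF)\,|\,h^0(L(Z))>0\}
$$
is defined by a convergent series with coefficients in $R$ whose reduction is $\chi^\gamma-\alpha$ for some $\alpha\in K^*$.
\end{Lem}

\begin{proof}
Use $L_0$ as base point, and let $\sum a_\beta\chi^\beta$ define the pullback of $\Theta_Z$. The closure of the set of valuations of its zeros is the corner locus of
$$
\eta\longmapsto\min_\beta\big(\val(a_\beta)+\langle\eta,\beta\rangle\big);
$$
see \cite{Ra}. By Property (a), this closure is the preimage in $H^1(\Gamma,\RR)$ of $W_{g-1}(\Gamma)-\xi-\tau(Z)$. By Lemma \ref{nonsep}, it agrees with $\gamma^\perp$ near the origin.

Hence the $\beta$ for which $\val(a_\beta)$ is minimal are at least two in number and lie on a line parallel to $\gamma$. Since $\val(a_\beta)$ is strictly convex, they are exactly two consecutive lattice points of that line. As $\gamma$ is primitive, they differ by $\gamma$. Now divide the series by a suitable monomial.
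\end{proof}

\section{Lifting pencils}\label{s3}

Let $H$ be a connected metric graph of genus $h$ with integer edge lengths and no loop of length 1. Let $u_1,\dots,u_h$ be integer points of $H$. Let $\Gamma$ be obtained from $H$ by attaching a loop $\lambda_j$ of length 2 at each $u_j$. Its genus is $g=2h$. Set $d:=h+1$. Divisors equivalent on $H$ are equivalent on $\Gamma$, so a class on $H$ may be viewed as a class on $\Gamma$.

\begin{Def}\label{transv}
A class $\xi\in\Pic^d(H)$ is \emph{transverse} if it contains divisors
$$
v+E,\quad 2u_1+E_1,\quad\dots,\quad 2u_h+E_h
$$
with the following properties:
\begin{enumerate}
\item $v$ is an integer point.
\item $E,E_1,\dots,E_h$ are nonseparating on $H$, and are supported on rational points other than $u_1,\dots,u_h$.
\item The cycles $\gamma_1,\dots,\gamma_h$ of $E_1,\dots,E_h$ span a subgroup of finite index in $H_1(H,\ZZ)$.
\end{enumerate}
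This index is the \emph{multiplicity} of $\xi$. The least $e$ such that $E$ is supported on $1/e$-points is the \emph{denominator} of $\xi$.
\end{Def}

\begin{Prop}\label{lift}
Let $\xi$ be a transverse class of multiplicity $m$. Let $X$ be the generic fiber of any regular smoothing of a curve with rational components and dual graph $\Gamma$. Then the following statements hold:
\begin{enumerate}
\item There are exactly $m$ line bundles $L$ in $W^1_d(X_\FF)$ with $\tau(L)=\xi$. Each is an isolated reduced point of $W^1_d(X_\FF)$.
\item $\xi$ is an isolated point of $W^1_d(\Gamma)$.
\item If the denominator of $\xi$ is $m$, these line bundles form a single closed point of $W^1_d(X)$, with residue field $F_m$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $b_j$ be the point of $\lambda_j$ opposite to $u_j$, so that $2u_j\sim2b_j$. Choose points $P_j$ and $Q$ of $X(\FF)$ specializing to $b_j$ and $v$. Put $b:=\sum b_j$ and $P:=\sum P_j$, and set
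$$
Z_j:=(P-P_j)-Q,\qquad Z'_j:=(P-P_j)-P_j.
$$
The class $\xi+\tau(Z_j)$ contains $E+b-b_j$, which is nonseparating on $\Gamma$ with cycle $\lambda_j$. The class $\xi+\tau(Z'_j)$ contains $E_j+b$, which is nonseparating with cycle $\gamma_j$. The $2h$ cycles $\lambda_j,\gamma_j$ span a subgroup of index $m$ in $H_1(\Gamma,\ZZ)$.

The fiber $\tau^{-1}(\xi)$ is nonempty by Property (a). By Lemma \ref{theta}, the equations on it of the $2h$ divisors $\Theta_{Z_j}$, $\Theta_{Z'_j}$ reduce to
$$
\chi^{\lambda_j}=\alpha_j,\qquad\chi^{\gamma_j}=\alpha'_j\qquad(j=1,\dots,h).
$$
This system defines a fiber of an \'etale isogeny of tori over $K$ of degree $m$. By Hensel's Lemma, the $2h$ divisors meet at exactly $m$ points of $\tau^{-1}(\xi)$, and meet transversally there.

{\it Claim:} Each of these $m$ line bundles $L$ has $h^0(L)=2$.

Indeed, $L(P-Q)$ has degree $g$, so it has a nonzero section $\sigma$. Its class on $\Gamma$ contains the nonseparating divisor $E+b$. By Lemma \ref{nonsep}, the zero divisor of every nonzero section specializes to $E+b$. So no such section vanishes at a point specializing outside $E+b$, and thus $h^0(L(P-Q))=1$. By Riemann--Roch, $h^0(L(P))=2$.

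Since $L\in\Theta_{Z_j}$, the section $\sigma$ vanishes at $P_j$. It does so simply, because $b_j$ has coefficient 1 in $E+b$. Since $L\in\Theta_{Z'_j}$, some nonzero section of $L(P)$ vanishes at least twice at $P_j$. That section and $\sigma$ form a basis of $H^0(L(P))$. So every $P_j$ is a base point of $L(P)$, which proves the claim.

Each of the divisors $Z_j$, $Z'_j$ is an effective divisor minus a point. Hence $W^1_d(X_\FF)$ lies in all the $\Theta_{Z_j}$ and $\Theta_{Z'_j}$. The same holds for tangent spaces at $L$: if both sections of $L$ extend to a first-order deformation, then a section that is nonzero on $X_\FF$ can be made to vanish, on the deformation, at any given point. Statement 1 follows.

Similarly, $W^1_d(\Gamma)$ lies in the corresponding $2h$ translates of $W_{g-1}(\Gamma)$, which near $\xi$ are independent hyperplanes. By Statement 1, the class $\xi-w$ is effective for every rational point $w$, hence for every $w$ by continuity. This proves Statement 2.

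Finally, the $m$ line bundles are isolated points, so they are defined over finite extensions of $F$, and they are permuted by the Galois group. If one of them is defined over $F_e$, then $E$ is supported on $1/e$-points, by Property (b) and Lemma \ref{nonsep}. Under the hypothesis of Statement 3, this forces $m\,|\,e$. So there is a single Galois orbit.
\end{proof}

\section{Programs}\label{s4}

\subsection{Programs and their runs}

\begin{Def}
A \emph{program} of length $\nu\ge1$ has $\nu+3$ variables. Three of them, $o$, $x_0$ and $a_0$, are \emph{created} at Step 0. For $j=1,\dots,\nu$, Step $j$ creates one more variable, $z_j$. This step has a \emph{pivot} variable $\pi_j$, and \emph{consumes} a possibly empty set $Y_j$ of variables not containing $\pi_j$. The pivot and the members of $Y_j$ must have been created, and not consumed, at earlier steps. The variables left after Step $\nu$ form a set $Y_{\nu+1}$, consumed at Step $\nu+1$. Finally, each variable $y$ comes with an integer constant $c_y$.

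We use the same letter for a variable and its value. The \emph{run} with input $\delta\in\mathbb Q$ assigns the values $o=0$, $x_0=a_0=\delta$ and
$$
z_j=\begin{cases}
\pi_j&\text{if }Y_j=\emptyset,\\
\min_{y\in Y_j}(2\pi_j-y+c_y)&\text{otherwise.}
\end{cases}
$$
The run is \emph{accepting} if each of these minima is attained exactly once, and the minimum of $c_y-y$ over $y\in Y_{\nu+1}$ is attained exactly twice, say at $y'$ and $y''$. In this case $y'-y''$ is an affine function of the input near $\delta$. The absolute value of its derivative is an integer, called the \emph{slope} of the run.
\end{Def}

\subsection{The graph of a program}

Fix a program and a positive integer $\Lambda$ such that $|c_y|<\Lambda/4$ for every $y$. We build a metric graph $H$, starting from vertices $u_0,\dots,u_{\nu+1}$.

To a variable $y$ created at Step $i$ and consumed at Step $j$ we associate a \emph{strand}, a copy of the interval
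$$
[\,4\Lambda i-\Lambda,\ 4\Lambda j+\Lambda+c_y\,].
$$
There is one exception: the strand of $o$ starts at $-2\Lambda$ instead of $-\Lambda$. We glue the left end of the strand to $u_i$ and the right end to $u_j$.

For $j=1,\dots,\nu$, let $w_j$ be the point with coordinate $4\Lambda j$ on the strand of $\pi_j$. Join $w_j$ to $u_j$ by a new edge, the $j$-th \emph{rung}. Its length is $\Lambda$ if $Y_j=\emptyset$, and $2\Lambda$ otherwise.

The graph $H$ has $2\nu+2$ vertices $u_j,w_j$ and $3\nu+3$ edges. So its genus is $h=\nu+2$, the number of the $u_j$. We say that $u_j$ and $w_j$ have \emph{level} $j$. Levels increase strictly along each strand. In particular, each $w_j$ has a \emph{backward} edge, to a lower level, and a \emph{forward} edge, to a higher level.

For $j=0,\dots,\nu+1$, let $T_j\subset H$ be the union of
\begin{itemize}
\item all the rungs other than the $j$-th,
\item the backward edges of the $w_i$ with $i\le j$,
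\item the forward edges of the $w_i$ with $i\ge j$.
\end{itemize}

\begin{Lem}\label{tree}
The subgraph $T_j$ is connected, and its vertices are all those of $H$ except $u_j$.
\end{Lem}

\begin{proof}
By induction on the level, backward edges and rungs join $u_0$ to every vertex of level less than $j$, and to $w_j$ if $1\le j\le\nu$. By descending induction, forward edges and rungs join $u_{\nu+1}$ to every vertex of level greater than $j$, and to $w_j$ if $1\le j\le\nu$. None of the edges listed ends at $u_j$.
\end{proof}

\subsection{The class of a run}

A \emph{small assignment} $\mathbf z$ gives each variable a real value of absolute value less than $\Lambda/4$, with $o=0$. It need not be a run. Given $\mathbf z$, define times $s_0<\dots<s_{\nu+1}$ by
$$
s_0:=0,\qquad s_j:=4\Lambda j-\pi_j\quad(1\le j\le\nu),\qquad s_{\nu+1}:=4\Lambda(\nu+1).
$$
We place a moving point, or \emph{chip}, on each strand. Let $y$ be created at Step $i$ and consumed at Step $j$. At time $s\in[s_i,s_j]$ its chip has coordinate $s+y$. Before $s_i$ and after $s_j$ it is at rest. Let $D(\mathbf z,s)$ be the sum of the chips at time $s$. It has degree $\nu+3=h+1$.

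\begin{Lem}\label{chips}
For a small assignment $\mathbf z$, the following statements hold:
\begin{enumerate}
\item At time $s_j$, the chip of $\pi_j$ (if $1\le j\le\nu$) is at $w_j$. All the other chips lie in the interiors of distinct edges of strands, none of them in $T_j$.
\item At time $s_j$, each edge at $u_j$ carries one chip, that of the rung being at $w_j$. Apart from that one, their distances to $u_j$ are
$$
\begin{array}{ll}
2\Lambda,\quad\Lambda+x_0,\quad\Lambda+a_0&\text{if }j=0,\\[2pt]
\Lambda-\pi_j+z_j,\quad\Lambda-\pi_j+(2\pi_j-y+c_y)\ \ (y\in Y_j)&\text{if }1\le j\le\nu,\\[2pt]
\Lambda+c_y-y\ \ (y\in Y_{\nu+1})&\text{if }j=\nu+1.
\end{array}
$$
\item The class $\xi(\mathbf z)$ of $D(\mathbf z,s)$ does not depend on $s$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $y$ be created at or before Step $j$ and consumed at or after Step $j$. At time $s_j$ its chip has coordinate within $\Lambda/2$ of $4\Lambda j$. The only vertex of its strand that can lie in this range is $w_j$, and this happens only for $y=\pi_j$, whose chip is then at $w_j$.

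It follows that each chip starts in the interior of the first edge of its strand and finishes in the interior of the last. So at time $s_j$ there are three possibilities for a variable other than $\pi_j$:
\begin{itemize}
\item It is consumed at a Step $i\le j$, and its chip is inside its last edge, which ends at $u_i$.
\item It is created at a Step $i\ge j$, and its chip is inside its first edge, which starts at $u_i$.
\item Its chip is inside an edge going from a level below $j$ to a level above $j$.
\end{itemize}
None of these edges is in $T_j$. This proves Statement 1. Statement 2 follows by subtracting coordinates.

Between times $s_j$ and $s_{j+1}$, there is exactly one moving chip on each edge that joins a level at most $j$ to a level greater than $j$, and no other chip moves. These edges form a cut, and the chips cross it in the same direction at unit speed. So the class does not change.
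\end{proof}

\begin{Prop}\label{compile}
Let $\mathbf z$ be an accepting run with input $\delta$ and slope $m\ne0$. Assume that $\mathbf z$ is small. Then $\xi(\mathbf z)$ is transverse with respect to the $h$ points $u_0,\dots,u_{\nu+1}$. Its multiplicity is $m$, and its denominator is that of $\delta$.
\end{Prop}

\begin{proof}
Write $D(\mathbf z,0)=v+E$, where $v$ is the chip of $o$, an integer point. The divisor $E$ misses $T_0$ and the first edge of the strand of $o$. So it is nonseparating, by Lemmas \ref{tree} and \ref{chips}. Its points lie at distances
\begin{equation}\label{pos}
\Lambda+x_0,\qquad\Lambda+a_0,\qquad\Lambda+z_j-\pi_j\quad(1\le j\le\nu)
\end{equation}
from the left ends of their strands. All the values of the run belong to $\ZZ+\ZZ\delta$, and $x_0=\delta$. This gives the assertion on the denominator.

The change of variables from $(x_0,a_0,z_1,\dots,z_\nu)$ to \eqref{pos} is integral and unitriangular. By Lemma \ref{nonsep}, as $\mathbf z'$ ranges over the small assignments near $\mathbf z$, the values of these $h$ variables are integral affine coordinates for the class $\xi(\mathbf z')\in\Pic^{h+1}(H)$.

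Fix $j$, and consider the distances from $u_j$ to the chips on the edges at $u_j$, at time $s_j$. By Lemma \ref{chips} and the definition of an accepting run, their minimum is attained on exactly two edges. (If $Y_j\ne\emptyset$ and $1\le j\le\nu$, the rung is not one of them, as $\Lambda-\pi_j+z_j<2\Lambda$.) Up to a constant, the difference between the two distances is the linear form
$$
\ell_j:=\begin{cases}
a_0-x_0&\text{if }j=0,\\
z_j-\pi_j&\text{if }1\le j\le\nu\text{ and }Y_j=\emptyset,\\
z_j-2\pi_j+y&\text{if }1\le j\le\nu\text{ and }y\in Y_j\text{ attains the minimum},\\
y'-y''&\text{if }j=\nu+1.
\end{cases}
$$

Move all the chips on the edges at $u_j$ towards $u_j$ by that minimum distance. This is a linear equivalence. Two chips reach $u_j$, and we obtain a divisor $2u_j+E_j$. The points of $E_j$ lie in the interiors of distinct edges. They miss $T_j$ and the two vacated edges, each of which joins $u_j$ to $T_j$. So $E_j$ is nonseparating. Let $\gamma_j$ be its cycle.

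The same motion shows that $\xi(\mathbf z')-2u_j$ is effective for every $\mathbf z'$ near $\mathbf z$ with $\ell_j(\mathbf z')=\ell_j(\mathbf z)$. By Lemma \ref{nonsep}, the kernel of $\ell_j$ is therefore $\gamma_j^\perp$. Both forms are primitive, so $\gamma_j=\pm\ell_j$ in our coordinates.

Finally, the forms $x_0,\ell_0,\ell_1,\dots,\ell_\nu$ are unitriangular in the coordinates, so they are a basis of $H_1(H,\ZZ)$. By the definition of the slope,
$$
\ell_{\nu+1}\equiv\pm m\,x_0\pmod{\ell_0,\dots,\ell_\nu}.
$$
Hence the $\gamma_j$ span a subgroup of index $m$.
\end{proof}

\section{The base change}\label{s5}

\subsection{The tent map}

Define $\phi\colon[0,1]\to[0,1]$ by $\phi(x):=2\min(x,1-x)$, and let $\phi^k$ be its $k$-th iterate. For $n\ge1$, set
$$
A_n:=\phi^n-\phi^{n-1}+\dots+(-1)^n\phi^0.
$$

\begin{Lem}\label{tent}
Let $p$ be a prime with $2^n<p<2^{n+1}$. Then there is $\delta\in(0,1)$, with denominator $p$, such that $A_n(\delta)$ is an integer and $A_n$ is affine near $\delta$ with derivative $\pm p$.
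\end{Lem}

\begin{proof}
Consider the $2^n$ open intervals $(i/2^n,(i+1)/2^n)$ in $[0,1]$. On each of them, and for each $k\le n$, the function $\phi^k$ is affine, with integer constant term and derivative $\epsilon_k2^k$, where $\epsilon_k=\pm1$ and $\epsilon_0=1$. Since $\phi$ maps each half of $[0,1]$ onto $[0,1]$, every sign vector $(\epsilon_1,\dots,\epsilon_n)$ occurs.

The numbers $1\pm2\pm\dots\pm2^n$ are the integers congruent to 3 modulo 4 of absolute value less than $2^{n+1}$. One of them is $p$ or $-p$. So $A_n$ has derivative $\pm p$ on one of our intervals. The image of that interval has length $p/2^n>1$, and thus contains an integer $A_n(\delta)$. Then $p\delta\in\ZZ$ and $0<\delta<1$.
\end{proof}

\subsection{Pencils}

\begin{Thm}\label{main}
Let $g$ be a sufficiently large even integer, and $d:=g/2+1$. There are a graph $\Gamma$ of genus $g$, with $O(g^3)$ edges, and a set $S$ of at least $2^{g/13}$ primes, each larger than $2^{g/13}$, such that the following statements hold:
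\begin{enumerate}
\item Let $\C/B$ be any regular smoothing of any curve with rational components and dual graph $\Gamma$, and let $X$ be its generic fiber. For each $p\in S$, the scheme $W^1_d(X)$ has an isolated reduced point with residue field $F_p$. In particular,
$$
e(\C)\ge\prod_{p\in S}p\ge\exp\big(2^{g/13}\big).
$$
\item Every regular smoothing $\C/B$ of every nodal curve of genus $g$ satisfies
$$
e(\C)\le\exp\big(2^{g/2}\big).
$$
\end{enumerate}
\end{Thm}

\begin{proof}
Set $\nu:=g/2-2$ and $n:=\lfloor\nu/6\rfloor$. By the Prime Number Theorem, there are at least $2^n/n$ primes between $2^n$ and $2^{n+1}$ when $g$ is large. For each such prime $p$, choose $\delta_p$ as in Lemma \ref{tent}. Since $|A_n|\le n+1$, there is an integer $c$ with $|c|\le n+1$ such that
$$
S:=\{p\,|\,A_n(\delta_p)=c\}
$$
has at least $2^n/(n(2n+3))$ elements. As $n\ge g/12-2$, both this number and $2^n$ exceed $2^{g/13}$ for large $g$.

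Consider the program that performs the following six steps for $k=1,\dots,n$:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
creates&pivot&consumes&value\\\hline\hline
$x'_k$&$x_{k-1}$&&$x_{k-1}$\\\hline
$x''_k$&$o$&$x'_k$&$-x_{k-1}$\\\hline
$f_k$&$o$&$x''_k,\ x_{k-1}$&$\min(x_{k-1},1-x_{k-1})$\\\hline
$o_k$&$o$&&$0$\\\hline
$x_k$&$f_k$&$o_k$&$2f_k$\\\hline
$a_k$&$f_k$&$a_{k-1}$&$2f_k-a_{k-1}$\\\hline
\end{tabular}
\end{center}
The constants of $x_0,\dots,x_{n-1}$ are 1, and those of the other variables consumed in the table are 0. Complete the program to length $\nu$ with steps that have pivot $o$ and consume nothing. Among the variables in $Y_{\nu+1}$, give $o$ the constant 0, give $a_n$ the constant $c$, and give all the others the constant 2.

The run with input $\delta\in[0,1]$ has $x_k=\phi^k(\delta)$ and $a_k=A_k(\delta)$. Let $p\in S$ and $\delta=\delta_p$. Since $p$ is odd, no $x_k$ equals $1/2$, so the minima defining the $f_k$ are attained once. At the last step, $c_y-y$ is zero for $y=o$ and $y=a_n$. It is at least 1 for the other $y\in Y_{\nu+1}$, whose values lie in $[0,1]$. So the run is accepting, with slope $p$.

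Take $\Lambda:=4n+8$, so that all these runs are small. Let $H$ be the graph of the program, and let $\Gamma$ be obtained from it as in Section \ref{s3}. Notice that $\Gamma$ does not depend on $p$. Its genus is $2(\nu+2)=g$, and its total length is $O(\Lambda\nu^2)=O(g^3)$. By Proposition \ref{compile}, each $p\in S$ gives a transverse class whose multiplicity and denominator both equal $p$. Statement 1 now follows from Proposition \ref{lift}.

As for Statement 2, recall that the Brill--Noether number is zero. So, over a versal deformation of $X$, every component of the relative scheme $W^1_d$ has dimension at least that of the base. Hence distinct isolated points of $W^1_d(X_\FF)$ deform to distinct points on a general curve. A general curve has exactly
$$
N:=\frac1{g/2+1}\binom g{g/2}
$$
pencils of degree $d$; see \cite[Ch.~V]{ACGH}. Thus $e(\C)$ is the least common multiple of positive integers whose sum is at most $N$. By Landau's theorem \cite{L}, the logarithm of any such least common multiple is at most $(1+o(1))\sqrt{N\log N}$. Since $N=O(2^g/g^{3/2})$, this is less than $2^{g/2}$ for large $g$.
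\end{proof}

\begin{Cor}\label{nonred}
Let $\C/B$ be as in Statement 1 of Theorem \ref{main}. Then the following statements hold:
\begin{enumerate}
\item The pencils constructed there do not extend to line bundles on $\C\times_BB_e$ for any $e$.
\item Assume that $W^1_d(X)$ is finite. If it has a proper flat model over $B_e$ with reduced special fiber, then $e\ge\exp(2^{g/13})$.
\end{enumerate}
\end{Cor}

\begin{proof}
The classes of these pencils on $\Gamma$ have denominator $p>1$, so Statement 1 follows from Property (b) and Lemma \ref{nonsep}. A model as in Statement 2 is finite and \'etale over $B_e$, hence a disjoint union of sections. So $e(\C)$ divides $e$.
\end{proof}

\subsection{Higher rank}

In genus $g=(r+1)h$, series of rank $r$ have Brill--Noether number zero in degree $r(h+1)$. A general curve has at most $(r+1)^g$ of them. So, as in the proof of Theorem \ref{main}, a base change of order at most $\exp((r+1)^g)$ defines all the isolated ones. The next result gives a doubly exponential lower bound for each fixed $r$, though only for some smoothings. It uses the classical device of attaching rational normal curves; cf.\ \cite{Se}.

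\begin{Prop}
Let $r\ge2$, and let $h$ be sufficiently large. There is a regular smoothing of a nodal curve of genus $(r+1)h$, with generic fiber $X'$, such that the degrees of the isolated points of $W^r_{r(h+1)}(X')$ have least common multiple at least $\exp(2^{2h/13})$.
\end{Prop}

\begin{proof}
Take $X$ and $S$ from Theorem \ref{main} in genus $2h$. For $p\in S$, let $L$ be one of the corresponding pencils, defined over $F_p$, and put $M:=\omega_X\otimes L^{-1}$. Then $h^0(M)=h$. The Petri map $H^0(L)\otimes H^0(M)\to H^0(\omega_X)$ is an isomorphism, because $L$ is an isolated reduced point.

The $F$-points of $X$ are Zariski dense. So we may choose $r-1$ disjoint sets of $h+1$ of them such that, for every $p\in S$, any $h$ points of a set impose independent conditions on $H^0(M)$. Glue a projective line to each set, along $h+1$ of its $K$-points. We obtain a stable curve $Y$ of genus $(r+1)h$ over $F$, with a stable model over $B$.

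On each set of $h+1$ points, the values of the sections of $M$ satisfy a single linear relation, with no zero coefficient. The same is true for the sections of $\mathcal O(h-1)$ on the line. Matching these relations, we glue $M$ and the sheaves $\mathcal O(h-1)$ to a line bundle $M'$ on $Y_{F_p}$. Its space of sections restricts isomorphically to $H^0(M)$, and to $H^0(\mathcal O(h-1))$ on each line.

Set $L':=\omega_Y\otimes M'^{-1}$. It has degree $r(h+1)$, is trivial on each line, and has $r+1$ sections by Riemann--Roch. Its sections vanishing on all the lines form $H^0(L)$. So the Petri map of $L'$ is an extension of that of $L$ and of one identity map of $H^0(\mathcal O(h-1))$ for each line. It is therefore an isomorphism. Also, $L'$ determines $L$, so it has $p$ distinct Galois conjugates, all of the same multidegree.

Let $U$ be a smooth $B$-scheme carrying a versal family of stable curves, with a $B$-point $u$ giving the stable model of $Y$. Since the Petri map is an isomorphism, the relative Brill--Noether scheme is \'etale over $U_F$ at the conjugates of $L'$. Apply the inverse function theorem over the complete field $F_p$. For every $u'\in U(B)$ close enough to $u$, we get $p$ distinct isolated points over $u'$, permuted transitively by the Galois group. As $S$ is finite, we may choose one $u'$ that works for all $p\in S$ and has smooth generic fiber $X'$. The minimal desingularization of the stable curve over $u'$ is the required smoothing.
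\end{proof}

\section{Examples}\label{s6}

\begin{Exa}
Take the program of length 1 whose step has pivot $o$ and consumes $x_0$, with constant 0. Then $z_1=-\delta$. Give $z_1$, $a_0$ and $o$ the constants 0, 1 and 2. The run with input $1/2$ is accepting, with slope 2. Here $H$ is the complete graph on four vertices, and $\Gamma$ has genus 6. Along every regular smoothing, two pencils of degree 4 are defined over $F_2$ and not over $F$. As in the tricycles of \cite{DSW}, the denominator comes from three conditions arranged around a cycle of odd length.
\end{Exa}

\begin{Exa}
Follow the same first step by a second one, with pivot $a_0$, that consumes $z_1$ with constant 0. Then $z_2=3\delta$. Give $o$, $z_2$ and $a_0$ the constants 0, 1 and 2. The run with input $1/3$ is accepting, with slope 3. So there is a graph of genus 8 for which $e(\C)$ is always divisible by 3. More generally, the proof of Theorem \ref{main} produces each odd prime $p$ in genus $12\lfloor\log_2p\rfloor+4$.
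\end{Exa}

\begin{Rem}\label{baker}
Our graphs are not counterexamples to Baker's conjecture for pencils. If $K_H$ is the canonical divisor of $H$, then $K_H-(h-3)u_0$ has degree $h+1$ and is supported on integer points. By Riemann--Roch it has rank at least 2 on $H$, and hence rank at least 1 on $\Gamma$.

They do restrict the ways in which the conjecture could be proved. By Proposition \ref{lift}, the locus $W^1_d(\Gamma)$ has exponentially many isolated points whose denominators are distinct large primes. Each of them comes from a pencil on every smoothing, and none can be moved within $W^1_d(\Gamma)$ to a class supported on integer points.
\end{Rem}

\end{document}
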